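\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\un}{\mathsf n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\title[Rankin-Selberg zeros beyond $(-5/4,5/4)$]{Low lying zeros of Rankin-Selberg $L$-functions beyond support $(-5/4,5/4)$}
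\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis, we compute the $1$-level density of the zeros of $L(s,f\ot g)$, where $f$ and $g$ run over the newforms of fixed even weights $k_1,k_2$ and prime levels $N_1,N_2$. For $N_1=N_2$ we prove the symplectic Katz-Sarnak prediction when $\supp\hphi\subset(-\frac54-\delta,\frac54+\delta)$, for an absolute constant $\delta>0$ and all pairs of weights. Shashkov had obtained $\frac54$ for $k_1\ne k_2$ and $\frac{29}{28}$ for $k_1=k_2$. For arbitrary prime levels we extend his range from $\frac12$ to $\frac{18}{35}$. To pass $\frac54$ we prove an unconditional bound for bilinear forms in products of Kloosterman sums whose moduli share a large prime factor. It combines non-abelian amplification, expansion in $SL_2(\Z/Q\Z)$, and square root cancellation in the traces of long products of matrices. As a consequence, more than $84\%$ of the central values in each equal level family are non-zero under GRH.
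\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Random matrices have served as a model for the zeros of $L$-functions since the work of Montgomery \cite{Mon}. Katz and Sarnak \cite{KS} conjectured that, in a natural family, the zeros closest to the central point are distributed like the eigenvalues closest to $1$ in one of the classical compact groups. For the $1$-level density this has been confirmed in many families, but only for test functions whose Fourier transforms have restricted support. The size of the support measures how much arithmetic has been captured, and it controls the applications to non-vanishing.

We consider the $GL(2)\times GL(2)$ families studied by Shashkov \cite{Sh}. Let $H_k^*(N)$ be the set of normalized newforms of even weight $k\ge2$ for $\Gamma_0(N)$. For fixed weights $k_1,k_2$ and primes $N_1,N_2$, put
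\[
H=H(k_1,N_1,k_2,N_2)=H_{k_1}^*(N_1)\times H_{k_2}^*(N_2).
\]
A test function is an even Schwartz function $\phi$ such that $\hphi(y)=\int\phi(x)e^{-2\pi ixy}dx$ has compact support. We set
\[
D(f\ot g;\phi)=\sum_{\gamma}\phi\Big(\frac{\gamma}{2\pi}\log R\Big),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,f\ot g)$. The analytic conductor $R$ is $[N_1,N_2]^2$ times a constant depending only on the weights. The expected density is the symplectic one,
\[
W(Sp)(x)=1-\frac{\sin2\pi x}{2\pi x},
\]
for which
\begin{equation}\label{eq:Sp}
\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx=\hphi(0)-\frac12\phi(0)+\int_1^\infty\hphi(y)\,dy.
\end{equation}
By GRH we mean the Riemann hypothesis for Dirichlet $L$-functions and for $L(s,f\ot g)$, $L(s,\sym^2f)$ and $L(s,\sym^2f\ot\sym^2g)$, where $f,g$ are newforms of level $1$ or of prime level. These are the hypotheses used in \cite{Sh}.

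Due\~nez and Miller \cite{DM} identified the symmetry type of such convolutions for small support. Building on the method of Iwaniec, Luo and Sarnak \cite{ILS}, Shashkov \cite[Theorems 1.1 and 1.2]{Sh} proved the density conjecture under GRH for $\supp\hphi\subset(-\sigma,\sigma)$, where
\[
\sigma=\begin{cases}1/2&\text{in general},\\ 5/4&\text{if }N_1=N_2,\ k_1\ne k_2,\\ 29/28&\text{if }N_1=N_2,\ k_1=k_2.\end{cases}
\]
To our knowledge these are the largest ranges known for these families. We extend all three, beginning with the general one.

\begin{thm}\label{thm:general}
Assume GRH. Fix even weights $k_1,k_2$ and a test function with $\supp\hphi\subset(-18/35,18/35)$. As $N_1N_2\to\infty$ with $N_1,N_2$ prime,
\[
\frac1{|H|}\sum_{(f,g)\in H}D(f\ot g;\phi)\longrightarrow\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx.
\]
\end{thm}

Our main result concerns equal levels.

\begin{thm}\label{thm:main}
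There is an absolute constant $\delta>0$ with the following property. Assume GRH. Fix even weights $k_1,k_2$, equal or not, and a test function with $\supp\hphi\subset(-5/4-\delta,5/4+\delta)$. For large primes $N$ and $H=H(k_1,N,k_2,N)$,
\[
\frac1{|H|}\sum_{(f,g)\in H}D(f\ot g;\phi)=\int_{-\infty}^\infty\phi(x)W(Sp)(x)\,dx+O\Big(\frac{\log\log N}{\log N}\Big).
\]
\end{thm}

\begin{rem}
The value $5/4$ is a natural threshold. For support $\sigma$, the Petersson formula produces Kloosterman sums to moduli $b_1N$ and $b_2N$, with $b_1,b_2$ typically of size $N^{\sigma-1}$. Expanding their product in Dirichlet characters and applying GRH to each character leaves an error $N^{-1/2+\eps}$ for each pair $(b_1,b_2)$. The total is small only for $\sigma<5/4$. To go further we need cancellation between different characters.
\end{rem}

\begin{rem}
The constant $\delta$ comes from an expansion theorem. It is very small and we have not computed it. The equal level family has about $R$ members, so by analogy with quadratic characters \cite{OS} one would like to reach $(-2,2)$. We do not achieve this.
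\end{rem}

All our $L$-functions have even functional equation \cite[Section 3.1]{Sh}. Let non-negative test functions approach $(\sin(\pi\sigma x)/\pi\sigma x)^2$, as in \cite{ILS}. By \eqref{eq:Sp}, the proportion of vanishing central values is then asymptotically at most $\frac1{2\sigma}-\frac14$ if $\sigma\le1$, and at most $\frac1{4\sigma^2}$ if $\sigma\ge1$. This gives the following.

\begin{corr}
Assume GRH and fix $k_1,k_2$. Let $Z$ be the proportion of $(f,g)\in H$ with $L(1/2,f\ot g)\ne0$. Then
\[
\liminf_{N_1=N_2\to\infty}Z\ge1-\frac{4}{(5+4\delta)^2}>\frac{21}{25},\qquad \liminf_{N_1N_2\to\infty}Z\ge\frac5{18}.
\]
\end{corr}

The constants in \cite{Sh} are $21/25$ for equal levels and distinct weights, $645/841=0.766\ldots$ for equal levels and weights, and $1/4$ in general.

There are two steps in the proof of Theorem \ref{thm:main}. The first concerns the poles of $L(s,f\ot f)$, which cause the loss for equal weights in \cite{Sh}. We pass to harmonic weights by a short Dirichlet polynomial, as in \cite{KM, ILS}, but we do so while each prime sum is still paired with its polar term. The polar terms are then matched for the weighted family.

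The second step passes $5/4$. As Drappeau, Pratt and Radziwi\l\l\ \cite{DPR} did for Dirichlet $L$-functions, we decompose the primes into bilinear sums. Following Shkredov \cite{Sk} and Pascadi \cite{Pa}, we regard a matrix of Kloosterman sums as the image of a group element in a representation of $GL_2(\Z/q\Z)$; see also \cite{BP}. We use Pascadi's idea of amplifying at a divisor of the modulus, a descendant of the multiplicity argument of Sarnak and Xue \cite{SX}. The new difficulty is that modulo $N$ we have a product of two Kloosterman sums, which is not the image of a group element. In place of a character table we prove a trace bound, Lemma \ref{lem:trace}, using Deligne's theory of weights. Its exceptional set is explicit, and we avoid it using Varj\'u's form \cite{Va} of the flattening theorem of Bourgain and Gamburd \cite{BG}. Theorem \ref{thm:general} is easier, because there a bound of Pascadi applies directly.

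Section \ref{sec:prelim} collects standard tools, and Section \ref{sec:explicit} reduces the density to a sum of Kloosterman sums over primes. Theorem \ref{thm:general} is proved in Section \ref{sec:general}. Section \ref{sec:kloost} contains the new bilinear bound, which Section \ref{sec:surpass} applies to primes. Section \ref{sec:poles} evaluates the main term, accounts for the poles, and finishes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implied constants may depend on $k_1,k_2,\phi$ and $\eps$, and the value of $\eps>0$ may change from line to line. We write $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. Vectors carry the $\ell^2$ norm and matrices the operator norm. For $K:\mathbb N\to\mathbb C$, let $\|K\|_{M,L}$ be the norm of the matrix $(K(mn))_{m\le M,\,n\le L}$.

We use Weil's bound and the standard Bessel estimates
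\begin{gather}
|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2},\label{eq:weil}\\
J_{k-1}(y)\ll\min(1,y),\qquad J_{k-1}(y),\ yJ_{k-1}'(y)\ll\omega(y):=\min(y,y^{1/2}).\label{eq:bessel}
\end{gather}
Define the normalized Kloosterman sum
\[
E_{t,b}(n)=b^{-1}S(t,n;b)1_{(n,b)=1}.
\]
Twisted multiplicativity says that $E_{t,bc}=E_{t\bar c^2,b}E_{t\bar b^2,c}$ for $(b,c)=1$. We write $E_{*,b}$ when the value of $t$ does not matter.

Call $K$ \emph{flat modulo $b$ with constant $C$} if
\begin{equation}\label{eq:flat}
K(mn)=\frac1b\sum_{y\,(b)}c_y(m)e(ny/b),\qquad |c_y(m)|\le C.
\end{equation}
In that case, for every $x$ and every function $K'$,
\begin{equation}\label{eq:flatuse}
\sum_{n\le x}K(mn)\ll C\Big(\frac xb+\log2b\Big),\qquad \|KK'\|_{M,L}\le C\|K'\|_{M,L}.
\end{equation}
A product of functions flat modulo $b$ and $b'$ is flat modulo $[b,b']$, and the constants multiply.

\begin{lemma}\label{lem:flat}
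The function $E_{t,b}$ is flat modulo $b$ with constant $\tau(b)$.
\end{lemma}
\begin{proof}
We may assume $(m,b)=1$. Then
\[
bE_{t,b}(mn)=\sum_{d\mid b}\frac{\mu(d)}d\sum_{v\,(d)}\ \sideset{}{^*}\sum_{x\,(b)}e\Big(\frac{tm\bar x+n(x+vb/d)}b\Big).
\]
Given $d$ and $v$, each frequency comes from at most one $x$.
\end{proof}

\subsection{Cusp forms and the Petersson formula}
Let $N$ be prime and put $\mathcal H_k(N)=H_k^*(1)\cup H_k^*(N)$. Both $|H_k^*(N)|$ and $|\mathcal H_k(N)|$ equal $(k-1)N/12+O(1)$. For $f\in\mathcal H_k(N)$, with Hecke eigenvalues $|\lambda_f(n)|\le\tau(n)$, set
\[
Z_f(s)=\sum_{(\ell,N)=1}\frac{\lambda_f(\ell^2)}{\ell^s}=\frac{L^{(N)}(s,\sym^2f)}{\zeta^{(N)}(2s)}.
\]
The superscript removes the Euler factor at $N$. For $(mn,N)=1$, the Petersson formula and \cite[Lemma 2.7]{ILS} give
\begin{equation}\label{eq:pet}
\frac{12}{(k-1)N}\sum_{f\in\mathcal H_k(N)}\frac{\lambda_f(m)\lambda_f(n)}{Z_f(1)}=1_{m=n}+2\pi i^k\sum_{b\ge1}\frac{S(m,n;bN)}{bN}J_{k-1}\Big(\frac{4\pi\sqrt{mn}}{bN}\Big).
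\end{equation}

Define $\mu_f(n)$ by
\begin{equation}\label{eq:muf}
\frac1{L^{(N)}(s,\sym^2f)}=\sum_n\frac{\mu_f(n)}{n^s}=\prod_{p\ne N}\Big(1-\frac{\lambda_f(p^2)}{p^s}+\frac{\lambda_f(p^2)}{p^{2s}}-\frac1{p^{3s}}\Big).
\end{equation}
Under GRH, $Z_f(s)^{\pm1}\ll(N|s|)^\eps$ for $\Re s\ge\frac12+\eps$ \cite[Theorem 5.19]{IK}. Perron's formula then gives, for $1\le Y<N$,
\begin{gather}
w_f:=\frac{12}{(k-1)NZ_f(1)}\sum_{\ell\le Y}\frac{\lambda_f(\ell^2)}\ell=\frac{12}{(k-1)N}\big(1+O(N^\eps Y^{-1/2})\big),\label{eq:w}\\
\frac1{Z_f(1)}=\zeta(2)(1-N^{-2})\sum_{n<N}\frac{\mu_f(n)}n+O(N^{-1/2+\eps}).\label{eq:invZ}
\end{gather}
By \eqref{eq:w}, for any complex numbers $c_f$,
\begin{equation}\label{eq:reweight}
\frac1{|H_k^*(N)|}\sum_{f\in H_k^*(N)}c_f=\sum_{f\in\mathcal H_k(N)}w_fc_f+O\big(N^\eps Y^{-1/2}\max|c_f|\big).
\end{equation}

\subsection{Sums over primes}
\begin{lemma}\label{lem:vaughan}
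Let $x\le P$, and let $\mathcal K$ be a finite family of functions $K\ll1$. Then
\[
\sum_{K\in\mathcal K}\Big|\sum_{n\le x}\Lambda(n)K(n)\Big|\ll P^\eps\big(|\mathcal K|P^{1/3}+\Sigma_{I}+P^{1/2}\Sigma_{II}\big),
\]
where
\[
\Sigma_I=\sum_{K}\sum_{m\le P^{1/3}}\max_{y\le P/m}\Big|\sum_{n\le y}K(mn)\Big|,\qquad
\Sigma_{II}=\sup\sum_K\Big|\sum_{m\le M}\sum_{n\le L}\alpha_m\beta_nK(mn)\Big|.
\]
The supremum is over unit vectors $\alpha,\beta$ and over $M\le L\le2P^{2/3}$ with $ML\le2P$.
\end{lemma}
\begin{proof}
Apply Vaughan's identity \cite[Section 13.4]{IK} with both parameters $P^{1/3}$. The terms not covered by the first two bounds are bilinear sums with coefficients $O(P^\eps)$ and one variable in $(P^{1/3},P^{2/3}]$. Split that variable dyadically and remove the condition $mn\le x$ by Perron's formula. The resulting coefficients do not depend on $K$.
\end{proof}

\section{The explicit formula and the Petersson formula}\label{sec:explicit}

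Here we express the average density through Kloosterman sums. For positive integers $\ell_i,b_i$ put $c_i=b_iN_i$ and
\begin{align*}
F(n)&=S(\ell_1^2,n;c_1)S(\ell_2^2,n;c_2),\\
\mathcal J(x)&=J_{k_1-1}\Big(\frac{4\pi\ell_1\sqrt x}{c_1}\Big)J_{k_2-1}\Big(\frac{4\pi\ell_2\sqrt x}{c_2}\Big)\hphi\Big(\frac{\log x}{\log R}\Big)\frac2{\sqrt x\log R}.
\end{align*}
We also set $\Phi(s)=\int\hphi(y)R^{sy/2}dy$.

\begin{prop}\label{prop:explicit}
Assume GRH and let $1\le Y<\min(N_1,N_2)$. Then
\begin{multline*}
\frac1{|H|}\sum_{(f,g)\in H}D(f\ot g;\phi)=\hphi(0)-\frac12\phi(0)-\mathcal P+2\delta_{\rm pole}\Phi(1)\sum_{f\in\mathcal H_{k_1}(N_1)}w_f^2\\+O\Big(\frac{\log\log R}{\log R}+R^\eps Y^{-1/2}\Big),
\end{multline*}
where $\delta_{\rm pole}$ is the indicator of $(k_1,N_1)=(k_2,N_2)$ and
\begin{equation}\label{eq:P}
\mathcal P=4\pi^2i^{k_1+k_2}\sum_{\ell_1,\ell_2\le Y}\frac1{\ell_1\ell_2}\sum_{b_1,b_2\ge1}\frac1{c_1c_2}\sum_{p\nmid N_1N_2}F(p)\mathcal J(p)\log p.
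\end{equation}
\end{prop}
\begin{proof}
Put
\[
\mathcal S(f,g)=\sum_{p\nmid N_1N_2}\lambda_f(p)\lambda_g(p)\hphi\Big(\frac{\log p}{\log R}\Big)\frac{2\log p}{\sqrt p\log R}-2\Phi(1)1_{f=g}.
\]
For $(f,g)\in H$, the explicit formula \cite[Proposition 3.1]{Sh} reads
\begin{equation}\label{eq:expl}
D(f\ot g;\phi)=\hphi(0)-\tfrac12\phi(0)-\mathcal S(f,g)+O\Big(\frac{\log\log R}{\log R}+1_{f=g}\Big).
\end{equation}
If $f$ or $g$ has level $1$, the same formula holds with error $O(1)$. Under GRH the ordinates $\gamma$ are real, so counting zeros gives $D(f\ot g;\phi)\ll\log R$. Hence $\mathcal S(f,g)\ll\log R$ on $\mathcal H_{k_1}(N_1)\times\mathcal H_{k_2}(N_2)$, \emph{including the diagonal $f=g$}. Apply \eqref{eq:reweight} to $\mathcal S(f,g)$ in each variable, and then use \eqref{eq:pet} with $(m,n)=(\ell_i^2,p)$.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

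Equal levels are covered by Theorem \ref{thm:main}, so by symmetry we assume $N_1<N_2$. Put $X=N_1N_2$. Only primes $p\le P=X^{1+\theta}$ occur, for some fixed $0<\theta<1/35$. Let $Y$ be a positive power of $X$ that is sufficiently small in terms of $\theta$. We need the following case of a theorem of Pascadi.

\begin{lemma}[\cite{Pa}, Theorem 1.2 with $d=N_2$]\label{lem:pascadi}
Let $(a,X)=1$, and let $\alpha,\beta$ be supported on intervals of length at most $\sqrt X$. Then
\[
\sum_{(m,n,X)=1}\alpha_m\beta_nS(am,n;X)\ll\|\alpha\|\|\beta\|X^{1+\eps}N_1^{-1/6}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:weil}, \eqref{eq:bessel} and \eqref{eq:pet}, for $p\neq N$ and $Y<N$,
\[
\sum_{f\in\mathcal H_k(N)}w_f\lambda_f(p)\ll(pN)^\eps Y^2\min\big(p^{1/4}N^{-1},\ p^{1/2}N^{-3/2}\big).
\]
If $N_1\le X^{1/4}$, we apply \eqref{eq:reweight} to $\mathcal S(f,g)$ in the variable $g$ only. The weighted sum is $O(X^\eps Y^2PN_2^{-3/2})=o(1)$, and \eqref{eq:expl} gives the theorem.

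For $N_1>X^{1/4}$ we use Proposition \ref{prop:explicit}, and must show that $\mathcal P=o(1)$. The last display gives $\mathcal P\ll X^\eps Y^4P^{5/4}N_1^{-1}N_2^{-3/2}$, which suffices if $N_2\ge X^{4/7}$. So let $N_1\ge X^{3/7}$.

By \eqref{eq:bessel} we have $\mathcal J'(x)\ll\ell_1\ell_2/(c_1c_2\sqrt x)$. Hence
\[
\mathcal P\ll\frac{\sqrt P}X\sum_{\ell_1,\ell_2\le Y}\sum_{b_1,b_2}\frac1{b_1b_2}\max_{x\le P}\Big|\sum_{p\le x,\ p\nmid X}\frac{F(p)}{c_1c_2}\log p\Big|.
\]
By \eqref{eq:weil}, the terms with $b_1b_2>X^{1/10}$ contribute $O(Y^3X^{3\theta/2-1/20+\eps})=o(1)$. For the others, the inner sum is $\sum_{n\le x}\Lambda(n)K(n)+O(Y\sqrt PX^{-1/2+\eps})$, where
\[
K=E_{*,b_1}E_{*,b_2}E_{a,X},\qquad (a,X)=1.
\]
We apply Lemma \ref{lem:vaughan} to this single function. By Lemma \ref{lem:flat} and \eqref{eq:flatuse},
\[
\Sigma_I\ll X^\eps(P/X+P^{1/3}),\qquad \|K\|_{M,L}\ll X^\eps\|E_{a,X}\|_{M,L}.
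\]
We claim that $\|E_{a,X}\|_{M,L}\ll X^{-1/35+\eps}$. This bounds the remaining part of $\mathcal P$ by $O(Y^3X^{\theta-1/35+\eps})=o(1)$.

Suppose first that $M\le X^{31/70}$. For $(mm',X)=1$, Weil's bound for rational functions gives
\[
\frac1X\sum_{n\,(X)}S(am,n;X)S(am',n;X)e\Big(\frac{hn}X\Big)=\sideset{}{^*}\sum_{x+x'\equiv-h}e\Big(\frac{a(m\bar x+m'\bar x')}X\Big)\ll X^{1/2}(h,m-m',X)^{1/2}.
\]
Cauchy's inequality in $n$ and completion therefore yield
\[
\|E_{a,X}\|_{M,L}^2\ll X^\eps(L/X+MX^{-1/2})\ll X^{-2/35+\eps}.
\]
If instead $M>X^{31/70}$, then $L\le2X^{41/70}$, and the matrix splits into $O(X^{3/35})$ blocks with sides at most $\sqrt X$. By Lemma \ref{lem:pascadi} its norm is $O(X^{3/70+\eps}N_1^{-1/6})=O(X^{-1/35+\eps})$.
\end{proof}

\section{Products of Kloosterman sums}\label{sec:kloost}

From now on $N_1=N_2=N$ is a large prime. This section is unconditional. We first introduce the matrices that occur in its main result.

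Write $\un(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. For a prime $p$, let $\pi_p$ be the Steinberg representation of $GL_2(\F_p)$, acting on the functions of mean zero on $\mathbb P^1(\F_p)$. It is unitary of dimension $p$, and its restriction to $SL_2(\F_p)$ is irreducible. For $n\ne0$ let $\psi_n(z)=p^{-1/2}e(-nz/p)$, with $\psi_n(\infty)=0$. We complete these to an orthonormal basis by a vector $\psi_0$, which is fixed by every $\un(x)$. In this basis
\[
\pi_p(\un(x))=\operatorname{diag}\big(e(nx/p)\big),\qquad \pi_p\left(\begin{smallmatrix}0&-a\\1&0\end{smallmatrix}\right)(m,n)=E_{a,p}(mn)\quad(amn\ne0).
\]
For squarefree $q$ put $\pi_q=\bigotimes_{p\mid q}\pi_p$, with rows and columns indexed by $\Z/q\Z$. If $(a,q)=1$, twisted multiplicativity provides an antidiagonal $\xi\in GL_2(\Z/q\Z)$ such that
\begin{equation}\label{eq:st}
E_{a,q}(mn)=\pi_q(\xi)(m,n)\qquad\text{whenever }(mn,q)=1.
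\end{equation}

Modulo $N$, let $\bD(x)=\operatorname{diag}(e(nx/N))$, and let $\chi$ be the quadratic character. For $a,a'\in\F_N^\times$ with $a^2\ne a'^2$, put $c^\pm=(a\pm a')^2$. These are distinct and non-zero. Define the real symmetric matrix
\begin{equation}\label{eq:A}
\bA_{a,a'}(m,n)=N^{-3/2}\sum_{z,z'\in\F_N}\chi\big((zz'-c^+)(zz'-c^-)\big)e\Big(\frac{mz+nz'}N\Big).
\end{equation}
The letters $\bA,\bA',\bA_i$ always denote matrices of this form.

Call an integer \emph{admissible} if it is squarefree and has no prime factor less than $p_0$. Here $p_0\ge7$ is the absolute constant of Lemma \ref{lem:varju} below.

\begin{prop}\label{prop:gap}
There is an absolute constant $0<\eta\le1/100$ with the following property. Let $q$ be admissible with $N\nmid q$ and $N^{1/5}\le q\le N^2$. Let $\xi\in GL_2(\Z/q\Z)$ have invertible lower left entry. Let $\bU=\bA$, or $\bU=\bA\bD(x)\bA'$ with $x\ne0$. Then the matrix
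\[
\big(\pi_q(\xi)(m,n)\,\bU(m,n)\big)_{1\le m,n\le qN^{0.99}}
\]
has norm $O(N^{-\eta})$.
\end{prop}

The trivial bound is $O(1)$, by the next lemma.

\subsection{The matrices modulo $N$}
\begin{lemma}\label{lem:A}
We have $\|\bA_{a,a'}\|\le4$, and
\begin{equation}\label{eq:Akl}
\bA_{a,a'}(m,n)=N^{-3/2}S(a^2,mn;N)S(a'^2,mn;N)\qquad(N\nmid mn).
\end{equation}
The function $n\mapsto\bA_{a,a'}(1,n)1_{N\nmid n}$ is flat modulo $N$ with constant $O(1)$.
\end{lemma}
\begin{proof}
Let $\F$ be a finite extension of $\F_N$ with quadratic character $\chi_\F$. Then
\begin{equation}\label{eq:norm}
\Big\|\Big(\chi_\F\big((zz'+c^+)(zz'+c^-)\big)\Big)_{z,z'\in\F}\Big\|\le4|\F|^{1/2}.
\end{equation}
Indeed, on $\F^\times\times\F^\times$ the singular values are $|\sum_{t\ne0}\chi_\F((t+c^+)(t+c^-))\psi(t)|$, where $\psi$ runs over multiplicative characters. By Weil they are at most $2|\F|^{1/2}$. The zero row and the zero column each add at most $|\F|^{1/2}$. Applying the Fourier transform on both sides gives $\|\bA_{a,a'}\|\le4$.

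Next, $S(a^2m,n;N)S(a'^2m,n;N)$ is the Fourier transform of the function of $(z,z')$ that counts the $x,y\in\F_N^\times$ with $a^2\bar x+a'^2\bar y=z$ and $x+y=z'$. For $zz'\ne0$, the substitution $y=tx$ leads to $zz'=a^2+a'^2+a^2t+a'^2/t$. Treating $zz'=0$ directly, we find that the count is
\[
1+\chi\big((zz'-c^+)(zz'-c^-)\big)-1_{z=0}-1_{z'=0}.
\]
This proves \eqref{eq:Akl}. Finally, for $N\nmid m$ the sum over $z$ in \eqref{eq:A} is $O(\sqrt N)$ by Weil. Subtracting $\bA_{a,a'}(m,0)1_{N\mid n}$ changes each coefficient in \eqref{eq:flat} by $O(1)$.
\end{proof}

\subsection{Traces of long products}
Consider a product
\[
\bW=\bD(x_1)\bA_1\cdots\bD(x_r)\bA_r,\qquad \bA_i=\bA_{a_i,a_i'},\quad r\ge3,
\]
with indices read modulo $r$. To its $i$th factor we attach the two matrices
\[
\gamma_i^\pm=\un(x_i)\begin{pmatrix}0&-(a_i\pm a_i')\\(a_i\pm a_i')^{-1}&0\end{pmatrix}\in SL_2(\F_N).
\]
They act on $\mathbb P^1$ by $z\mapsto x_i-c_i^\pm/z$. An \emph{arc} is a product $\gamma_j^\pm\gamma_{j+1}^\pm\cdots\gamma_{j+l-1}^\pm$ with $1\le l\le r$ and arbitrary signs. We call $\bW$ \emph{regular} if
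\begin{enumerate}
\item[(a)] no arc of length $r$ has trace $\pm2$, and
\item[(b)] some index $i$ occurs in no upper triangular arc.
\end{enumerate}

\begin{lemma}\label{lem:trace}
If $\bW$ is regular then $\tr\bW\ll_r1$. In all cases $\tr\bW\ll_rN$.
\end{lemma}
\begin{proof}
The second bound follows from Lemma \ref{lem:A}. For the first, rotate the indices so that (b) holds with $i=1$. For a finite extension $\F$ of $\F_N$ and $(s,x)\in\F^\times\times\F$, set
\[
G_{s,x}(z)=\prod_\pm\Big[\big(s(z_1-x)z_2+c_1^\pm\big)\prod_{i=2}^r\big((z_i-x_i)z_{i+1}+c_i^\pm\big)\Big],\qquad
\mathcal T_\F(s,x)=\sum_{z\in\F^r}\chi_\F(G_{s,x}(z)).
\]
Inserting \eqref{eq:A} and summing over the matrix indices gives $\tr\bW=N^{-r/2}\mathcal T_{\F_N}(1,x_1)$. We shall bound $\mathcal T$ in mean square, and then show that $(1,x_1)$ behaves like a generic point.

\emph{Step 1: the mean square.} We have $\mathcal T_\F(s,x)=\sum_z\bK(s(z-x),z)$, where $\bK$ is a product of $r$ matrices as in \eqref{eq:norm}, with rows permuted. For $z\ne z'$, the pair $(sz+t,sz'+t)$ runs over $\F^2$ as $(s,t)$ does. Hence
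\begin{equation}\label{eq:ms}
\sum_{s,x}|\mathcal T_\F(s,x)|^2\le|\F|\sum_{y,z}|\bK(y,z)|^2+\Big|\sum_{y,z}\bK(y,z)\Big|^2\le2|\F|^2\|\bK\|^2\ll_r|\F|^{r+2}.
\end{equation}

\emph{Step 2: the family is lisse.} Let $\gamma_1^\pm$ now denote the map $z\mapsto x-c_1^\pm/(sz)$. Let $\Omega\subset\mathbb G_m\times\mathbb A^1$ be the set of $(s,x)$ for which every arc of length $r$ has exactly two fixed points, and no arc containing the index $1$ fixes $\infty$. It is Zariski open and contains $(1,x_1)$.

Let $\mathcal L$ be the Kummer sheaf of $\chi(G)$ on $\{G\ne0\}\subset\mathbb A^r\times\Omega$, extended by zero to $(\mathbb P^1)^r\times\Omega$. The boundary consists of the divisors $z_i=\infty$ and the graphs $z_i=\gamma_i^\pm z_{i+1}$. We claim that near each geometric point $(z^0,s_0,x_0)$ there are \'etale coordinates over $\Omega$ in which the boundary components through the point do not depend on $(s,x)$.

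Say that the edge $i$, joining $z_i$ to $z_{i+1}$, is \emph{active} if $z_i^0=\gamma_i^\pm z_{i+1}^0$ for some sign. If both ends of an active edge are finite, then exactly one sign occurs, and we write $\gamma_i$ for the corresponding map. Only the graphs of edge $1$ depend on $(s,x)$, so we may assume that edge $1$ is active.

Suppose that all edges are active. Then all $z_i^0$ are finite, by the definition of $\Omega$. The functions $z_i-\gamma_iz_{i+1}$ have Jacobian $1-(\gamma_1\cdots\gamma_r)'(z_1^0)$. This is non-zero because the fixed point is simple, so these functions are the required coordinates.

Otherwise let $z_j,\dots,z_1,z_2,\dots,z_l$, with $j\le1<l$, be the vertices of the maximal run of active edges containing edge $1$. No arc containing $1$ fixes $\infty$, so one of the following cases holds.
\begin{itemize}
\item \emph{The values $z_j^0,\dots,z_1^0$ are finite.} Put $\vartheta(z)=x_0+s(z-x)/s_0$. For $j\le i\le1$ replace $z_i$ by $\sigma_i\vartheta\sigma_i^{-1}z_i$, where $\sigma_i=\gamma_i\cdots\gamma_0$ and $\sigma_1=1$.
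\item \emph{The values $z_2^0,\dots,z_l^0$ are finite.} Then $z_1^0\ne x_0$, so $s(z_1-x)/(s_0(z_1-x_0))$ is a unit near the point, also when $z_1^0=\infty$. Let $\vartheta$ be multiplication by this unit. For $2\le i\le l$ replace $z_i$ by $\sigma_i^{-1}\vartheta\sigma_iz_i$, where $\sigma_i=\gamma_2\cdots\gamma_{i-1}$ and $\sigma_2=1$.
\end{itemize}
Each substitution is the identity on the fibre over $(s_0,x_0)$, so it is \'etale near the point. In the new coordinates, both factors $s(z_1-x)z_2+c_1^\pm$ take the form they have at $(s_0,x_0)$. The other graphs through the point are preserved, and no infinite coordinate is changed. This proves the claim.

Units are squares locally for the \'etale topology. The claim therefore shows that $\mathcal L$ is locally a constant family over $\Omega$, and so it is locally acyclic over $\Omega$. The projection to $\Omega$ is proper, so the higher direct images $\mathcal R^i$ of $\mathcal L$ are lisse \cite[Th.\ finitude, 2.16 and Appendice]{SGA}. By the trace formula, $\mathcal T$ is the trace function of $\sum(-1)^i\mathcal R^i$ on $\Omega$.

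\emph{Step 3: weights.} In the Grothendieck group write $\sum(-1)^i[\mathcal R^i]=\sum_jn_j[\mathcal G_j]$, with $n_j\ne0$ and with distinct arithmetically irreducible lisse sheaves $\mathcal G_j$. If the sum is empty then $\tr\bW=0$. Otherwise, by Deligne \cite[3.3.1 and 3.4.1]{De}, each $\mathcal G_j$ is pure of integer weight and geometrically semisimple. Let $w$ be the largest weight.

Apply the trace formula and Deligne's bound to the sheaves $\mathcal G_i\ot\mathcal G_j^\vee$. The eigenvalues of Frobenius on their geometric coinvariants have modulus $1$ when both weights equal $w$. By Schur's lemma, the eigenvalue $1$ occurs once if $i=j$ and not at all otherwise. So the Ces\`aro mean, over the degree $[\F:\F_N]$, of
\[
|\F|^{-2-w}\sum_{(s,x)\in\Omega(\F)}|\mathcal T_\F(s,x)|^2
\]
is the sum of $n_j^2$ over the sheaves of weight $w$. This is positive, and \eqref{eq:ms} forces $w\le r$.

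It follows that $|\mathcal T_{\F_N}(1,x_1)|\le N^{r/2}\sum_i\operatorname{rank}\mathcal R^i$. The sum of the ranks is at most the sum of the compactly supported Betti numbers of the hypersurface $y^2G_{1,x_1}(z)=1$. By Katz \cite{Ka}, this is bounded in terms of the degree and the number of variables.
\end{proof}

\subsection{Expansion}
We use the following flattening theorem, which rests on Helfgott's product theorem \cite{He}.

\begin{lemma}[\cite{Va}, Theorem 3, for $SL_2$]\label{lem:varju}
There is an absolute $p_0\ge7$ such that for each $\eps>0$ there is $\eps'>0$ with the following property. Let $Q$ be admissible and let $\mu,\mu'$ be probability measures on $G=SL_2(\Z/Q\Z)$. Suppose that $\|\mu\|_2>|G|^{-1/2+\eps}$, and that $\mu(x\Gamma)<[G:\Gamma]^{-\eps}$ for all $x\in G$ and all proper subgroups $\Gamma$. Then
\[
\|\mu*\mu'\|_2\ll_\eps\|\mu\|_2^{1/2+\eps'}\|\mu'\|_2^{1/2}.
\]
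\end{lemma}

Let $h_1,h_2,\dots$ be independent random variables, each the difference of two independent uniform elements of $\{1,\dots,T\}$.

\begin{lemma}\label{lem:expand}
There is an absolute integer $t$ with the following property. Let $Q$ be admissible, $T\ge Q^{1/400}$ and $(u,Q)=1$. Let $\xi_1,\dots,\xi_t\in GL_2(\Z/Q\Z)$ have invertible lower left entries. Then $\un(uh_1)\xi_1\cdots\un(uh_t)\xi_t$ takes each value with probability $O(Q^{-3+1/30})$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is large. Moving the $\xi_i$ to the right reduces us to products $v_1(h_1)\cdots v_t(h_t)$ in $G=SL_2(\Z/Q\Z)$, where $v_i(h)$ is a fixed conjugate of $\un(uh)$. Modulo each $p\mid Q$, the unipotent groups $v_i(\Z)$ and $v_{i+1}(\Z)$ fix different points of $\mathbb P^1$. They therefore generate $SL_2(\F_p)$.

Let $\Gamma$ be a proper subgroup, and let $Q'$ be the product of the primes at which the projection of $\Gamma$ is proper. Take $p\mid Q/Q'$. Then $PSL_2(\F_p)$ is a composition factor of $\Gamma$. By Dickson's classification, and since $p\ge7$, it is not a composition factor of any subgroup of $SL_2(\Z/(Q/p)\Z)$. It is thus a composition factor of $\Gamma\cap SL_2(\F_p)$, and so $\Gamma\supset SL_2(\F_p)$. Hence $Q'>1$ and $[G:\Gamma]\le Q'^3$.

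Let $\mu$ be the law of $v_1(h_1)v_2(h_2)$. To bound $\mu(x\Gamma)$, we may assume that $x=v_1(h_1^0)v_2(h_2^0)$. Define $d_1,d_2$ by
\[
d_1\Z=\{h:v_1(h)\in x\Gamma x^{-1}\},\qquad d_2\Z=\{h:v_2(h)\in\Gamma\}.
\]
If $p\nmid d_1d_2$, then $\Gamma$ modulo $p$ contains $v_2(\Z)$ and $v_2(h_2^0)^{-1}v_1(\Z)v_2(h_2^0)$, so it is all of $SL_2(\F_p)$. Thus $Q'\mid d_1d_2$, and $d=\max(d_1,d_2)$ satisfies $d\ge\max(7,\sqrt{Q'})$.

Once one variable is fixed, the event $v_1(h_1)v_2(h_2)\in x\Gamma$ confines the other variable $h_i$ to one class modulo $d_i$. With $\eps=10^{-4}$ we obtain
\[
\mu(x\Gamma)\le\frac1d+\frac1T<\min(d,T)^{-1/2}\le[G:\Gamma]^{-\eps}.
\]
The same bound holds for longer products, by conditioning on all but the last two variables.

Let $m_j$ be the largest $\ell^2$ norm of the law of such a product of length $2^j$. Taking $\Gamma=\{1\}$ gives $m_1\le|G|^{-\eps/2}$. By Lemma \ref{lem:varju} and Young's inequality,
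\[
m_{j+1}\le\max\big(|G|^{-1/2+\eps},\,O(m_j^{1+\eps'})\big).
\]
So $m_j\le|G|^{-1/2+\eps}$ for an absolute $j$. Take $t=2^{j+1}$ and use $\|\mu*\mu'\|_\infty\le\|\mu\|_2\|\mu'\|_2$.
\end{proof}

\subsection{Amplification}
\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $Q=qN\le N^3$, $T=\lfloor N^{0.01}/2\rfloor\ge Q^{1/400}$ and $\bV=\pi_q(\xi)\ot\bU$. By the Chinese remainder theorem there is a unit $u$ modulo $Q$ such that
\begin{equation}\label{eq:crt}
\operatorname{diag}\big(e(hn/Q)\big)=\pi_q(\un(uh))\ot\bD(uh).
\end{equation}
Let $\bP$ be the expectation of this matrix for $h=h_1$. Its $n$th diagonal entry is $|T^{-1}\sum_{h\le T}e(hn/Q)|^2$, which is $\gg1$ for $1\le n\le qN^{0.99}$. It therefore suffices to bound $\|\bP^{1/2}\bV\bP^{1/2}\|$.

Take $t$ from Lemma \ref{lem:expand} and put $\nu=2400t$. For an irreducible unitary representation $\rho$ of $SL_2(\Z/q\Z)$, set
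\[
\bP_\rho=\E\big[\rho(\un(uh_1))\ot\bD(uh_1)\big],\qquad
\bP_\rho'=\E\big[\rho(\xi\un(uh_1)\xi^{-1})\ot\bU\bD(uh_1)\bU^*\big].
\]
Both matrices are positive semidefinite, because $h_1$ is a difference of independent, identically distributed variables. Consequently
\[
0\le\tr(\bP_\rho\bP_\rho')^\nu=\E\big[\tr\rho(w)\,\tr\bW\big],
\]
where
\[
w=\prod_{j=1}^\nu\un(uh_{2j-1})\,\xi\,\un(uh_{2j})\,\xi^{-1},\qquad
\bW=\prod_{j=1}^\nu\bD(uh_{2j-1})\,\bU\,\bD(uh_{2j})\,\bU^*.
\]
For $\rho=\pi_q$, of dimension $q$, this trace is at least $\|\bP^{1/2}\bV\bP^{1/2}\|^{2\nu}$. We multiply by $\dim\rho$ and sum over $\rho$, which produces the character of the regular representation. Thus
\begin{equation}\label{eq:amp}
q\,\|\bP^{1/2}\bV\bP^{1/2}\|^{2\nu}\le q^3\,\E\big[1_{w=1}|\tr\bW|\big].
\end{equation}

The product $\bW$ has the shape considered in Lemma \ref{lem:trace}, with $r=2\nu$ or $r=4\nu$. Both $w$ and $\bW$ consist of $2\nu$ blocks, one for each $h_i$. Fix a choice of signs. The one or two matrices $\gamma^\pm$ attached to the $i$th block of $\bW$ have product $\un(uh_i)\xi_i$. Here $\xi_i$ is independent of the variables, and it is not upper triangular (for two matrices, because $x\neq 0$).

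We combine these blocks modulo $N$ with the blocks of $w$ modulo $q$. Lemma \ref{lem:expand} then applies to the product $y\in GL_2(\Z/Q\Z)$ of any $t$ cyclically consecutive blocks. If all other variables are fixed, the condition $w=1$ determines $y$ modulo $q$. Hence
\begin{equation}\label{eq:pr1}
\Pr(w=1)\ll N^3Q^{-3+1/30}.
\end{equation}

Call an arc \emph{long} if it contains $t$ consecutive whole blocks. Fix the variables outside those blocks. The condition that a given long arc is upper triangular, or has trace $\pm2$, leaves $O(N^2)$ values for $y$ modulo $N$. There are $O(1)$ arcs, so the probability that $w=1$ and one of these conditions holds is $O(N^2Q^{-3+1/30})$.

If none of them holds and $\bW$ is not regular, then every index lies in an upper triangular arc of length at most $2t$. Up to a non-zero constant, the lower left entry of $\gamma_j^\pm\cdots\gamma_l^\pm$ is a continuant. That is, it equals $x_{j+1}\cdots x_l$ plus multiples of the monomials obtained by deleting pairs of adjacent factors. Each $x_i$ is either a variable $uh$ or one of the non-zero constants $\pm x$, and no two constants are adjacent. The entry is therefore a non-zero multilinear polynomial in the variables, and it vanishes with probability $O(1/T)$.

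For indices spaced $4t$ apart, these events involve disjoint sets of variables. There are at least $1200$ such indices, so this case has probability $O(T^{-1200})=O(Q^{-3})$. Altogether,
\begin{equation}\label{eq:pr2}
\Pr(w=1\text{ and }\bW\text{ is not regular})\ll N^2Q^{-3+1/30}.
\end{equation}
By Lemma \ref{lem:trace}, \eqref{eq:pr1} and \eqref{eq:pr2}, the right side of \eqref{eq:amp} is $O(Q^{1/30})=O(N^{1/10})$. Since $q\ge N^{1/5}$, the proposition holds with $\eta=1/(20\nu)$.
\end{proof}

\section{Surpassing $(-5/4,5/4)$}\label{sec:surpass}

We now replace the sum over primes in \eqref{eq:P} by its expected value. With $\eta$ from Proposition \ref{prop:gap}, fix
\[
\delta=\eta/10,\qquad Y=N^\delta,\qquad P=N^{5/2+2\delta}\le N^{2.51},\qquad B=\sqrt P/N=N^{1/4+\delta}.
\]
Let $\phi$ be as in Theorem \ref{thm:main}. For large $N$, the function $\mathcal J$ is supported in $[1/P,P]$. Let $\overline F$ be the mean of $F$ over the reduced classes modulo $b_1b_2N$.

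\begin{prop}\label{prop:primes}
Assume GRH for Dirichlet $L$-functions. Then $\mathcal P=\mathcal M+O(N^{-\delta+\eps})$, where
\[
\mathcal M=4\pi^2i^{k_1+k_2}\sum_{\ell_1,\ell_2\le Y}\frac1{\ell_1\ell_2}\sum_{b_1,b_2\ge1}\frac{\overline F}{b_1b_2N^2}\int_0^\infty\mathcal J(x)\,dx.
\]
\end{prop}

Fix $\ell_1,\ell_2\le Y$. We call $b=(b_1,b_2)$ \emph{generic} if
\begin{enumerate}
\item[(i)] $b_1,b_2\ge N^{0.24}$ and $b_1b_2\le N^2$;
\item[(ii)] $N\nmid b_1b_2(\ell_1^2b_2^2-\ell_2^2b_1^2)$;
\item[(iii)] the largest squarefull divisor of $b_1b_2$ is at most $N^{0.01}$.
\end{enumerate}
By orthogonality, for a prime $p\nmid aa'$,
\begin{equation}\label{eq:orth}
\sideset{}{^*}\sum_{n\,(p)}S(a,n;p)S(a',n;p)=p^21_{a\equiv a'}-p-1.
\end{equation}
Together with \eqref{eq:weil}, this shows that
\begin{equation}\label{eq:mean}
\overline F\ll(b_1b_2)^{1/2+\eps}\ \text{ if (ii) holds},\qquad \overline F\ll N(b_1b_2)^{1/2+\eps}\ \text{ always}.
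\end{equation}

\subsection{Generic moduli}
Put $K_b(n)=F(n)1_{(n,b_1b_2N)=1}/(b_1b_2N^{3/2})$.

\begin{lemma}\label{lem:generic}
Let $x\le P$ and $B_1,B_2\ge N^{0.24}$. Summing over generic $b$ with $B_i\le b_i<2B_i$, we have unconditionally
\[
\sum_b\Big|\sum_{n\le x}\Lambda(n)K_b(n)\Big|\ll B_1B_2\sqrt P\,N^{-\eta/2+\eps}.
\]
\end{lemma}
\begin{proof}
By (ii), the matrix $\bA_b=\bA_{\ell_1\bar b_1,\,\ell_2\bar b_2}$ is defined. By \eqref{eq:Akl},
\begin{equation}\label{eq:factor}
K_b(mn)=E_{\ell_1^2\bar N^2,\,b_1}(mn)\,E_{\ell_2^2\bar N^2,\,b_2}(mn)\,\bA_b(m,n)1_{N\nmid mn}.
\end{equation}
Let $q$ be the product of the primes $p\ge p_0$ such that $p\,\|\,b_1b_2$ and $p\nmid\ell_1\ell_2$, and put $q_i=(q,b_i)$. By (iii), $b_1b_2/q\le N^{0.02}$.

We apply Lemma \ref{lem:vaughan}. By Lemmas \ref{lem:flat} and \ref{lem:A}, the function $K_b$ is flat modulo $[b_1,b_2]N\ge N^{1.46}$ with constant $O(N^\eps)$. Hence $\Sigma_I\ll B_1B_2N^{1.05+\eps}$, which is acceptable. It remains to prove that $\Sigma_{II}\ll B_1B_2N^{-\eta/2+\eps}$.

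\emph{Case 1: $L\le B_1B_2N^{0.97}$.} The first two factors in \eqref{eq:factor} can be written as $E_{*,b_1/q_1}E_{*,b_2/q_2}E_{a,q}$ with $(a,q)=1$. We have $M\le L\le qN^{0.99}$. So \eqref{eq:flatuse}, \eqref{eq:st} and Proposition \ref{prop:gap} give $\|K_b\|_{M,L}\ll N^{-\eta+\eps}$ for every $b$.

\emph{Case 2: $L>B_1B_2N^{0.97}$.} Now $M\le2N^{1.06}$, and we make use of the sum over $b_2$. Fix $b_1$ and the value of its divisor $q_1\ge N^{0.22}$, and put $Q=q_1N$. All the corresponding $b_2$ are prime to $Q$. It suffices to show that
\[
\Sigma:=\frac1{B_2}\sum_{b_2}\Big|\sum_{m,n}\alpha_m\beta_nK_b(mn)\Big|\ll N^{-\eta/2+\eps}.
\]
We may restrict $\alpha,\beta$ to integers prime to $Q$. By \eqref{eq:flat} we may absorb $E_{*,b_1/q_1}$ into them at a cost $\tau(b_1)$. Neither operation depends on $b_2$.

Next we expand $E_{*,b_2}$ by \eqref{eq:flat} and use \eqref{eq:st} modulo $q_1$. Put $\bV_{b_2}=\pi_{q_1}(\xi)\ot\bA_b$, where $\xi$ does not depend on $b_2$. Cauchy's inequality gives
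\[
\Sigma^2\ll\frac{N^\eps}{B_2^4}\sum_{n\in\Z}\Psi\Big(\frac nL\Big)\Big|\sum_{b_2}\sum_{0\le y<b_2}e\Big(\frac{ny}{b_2}\Big)\sum_{m\le M}\alpha_m^{b_2,y}\,\bV_{b_2}(m,n)\Big|^2,
\]
with $\|\alpha^{b_2,y}\|\le1$. Here $\Psi\ge1_{[0,1]}$ is a fixed Schwartz function with $\supp\widehat\Psi\subset[-1,1]$. We open the square and apply Poisson summation modulo $Q$. With $Z=4QB_2^2/L\ge N^{0.02}$, this gives
\begin{equation}\label{eq:poisson}
\Sigma^2\ll\frac{N^\eps}{ZB_2^2}\sum_{b_2,b_2'}\ \sum_{\substack{y,y',h\\|j|\le Z}}\mathcal N(b_2,b_2',h),\qquad j=Q(yb_2'-y'b_2)-hb_2b_2'.
\end{equation}
By \eqref{eq:crt}, we may take $\mathcal N(b_2,b_2',h)$ to be the norm of the restriction to $1\le m,m'\le M$ of
\[
\pi_{q_1}\big(\xi\un(uh)\xi^{-1}\big)\ot\bA_{(b_1,b_2)}\bD(uh)\bA_{(b_1,b_2')}.
\]
Since $M\le Q$, we always have $\mathcal N\ll1$.

Suppose that $v=(h,Q)\le N^{0.01}$, so that $N\nmid h$. The element $\xi\un(uh)\xi^{-1}$ is the identity modulo $v$, and it has invertible lower left entry modulo $q_1/v\ge N^{0.21}$. Our matrix is then block diagonal according to the classes modulo $v$. Each block is a submatrix of one covered by Proposition \ref{prop:gap} with modulus $q_1/v$. Hence $\mathcal N\ll N^{-\eta}$ for such $h$.

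It remains to count the terms. Fix $b_2,b_2'$ and let $d=(b_2,b_2')$. Then $d\mid j$. Reducing modulo $b_2b_2'$ shows that each value of $j$ comes from at most $d$ triples $(y,y',h)$. If $v\mid(h,Q)$ then $dv\mid j$. So for each $v\mid Q$ there are at most $2Z/v$ triples with $j\ne0$ and $v\mid h$.

We split \eqref{eq:poisson} into the terms with $j=0$, those with $j\ne0$ and $(h,Q)>N^{0.01}$, and the rest. Since $\sum_{b_2,b_2'}(b_2,b_2')\ll B_2^{2+\eps}$, we conclude that
\[
\Sigma^2\ll N^\eps\big(Z^{-1}+N^{-0.01}+N^{-\eta}\big)\ll N^{-\eta+\eps}.\qedhere
\]
\end{proof}

\subsection{Removing the primes}
\begin{proof}[Proof of Proposition \ref{prop:primes}]
For $x\le P$ put
\[
\mathcal E_b(x)=\frac1{b_1b_2N^{3/2}\sqrt P}\Big|\sum_{p\le x,\ p\ne N}F(p)\log p-\overline Fx\Big|.
\]
By \eqref{eq:bessel}, $\mathcal J'(x)\ll\ell_1\ell_2\,\omega(B/b_1)\omega(B/b_2)/(x\sqrt P)$. Partial summation gives
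\[
\mathcal P-\mathcal M\ll N^{-1/2}\sum_{\ell_1,\ell_2\le Y}\int_{1/P}^P\sum_b\omega(B/b_1)\omega(B/b_2)\mathcal E_b(x)\frac{dx}x.
\]
As $N^{-1/2}Y^2B^2=N^{4\delta}$ and $\eta/2=5\delta$, it is enough to prove that
\begin{equation}\label{eq:goal}
\sum_b\omega(B/b_1)\omega(B/b_2)\mathcal E_b(x)\ll B^2N^{-\eta/2+\eps}.
\end{equation}

Expand $F$ on the reduced classes in characters modulo $b_1b_2N$. By Cauchy, Parseval and \eqref{eq:weil}, the absolute values of the coefficients sum to $O((b_1b_2)^{1+\eps}N^{3/2})$. The primes dividing $b_1b_2$ are negligible by \eqref{eq:weil}. So GRH and the trivial estimate give, respectively, the two bounds in
\begin{equation}\label{eq:basic}
\mathcal E_b(x)\ll(b_1b_2N)^\eps\min\Big(1,\Big(\frac P{b_1b_2N}\Big)^{1/2}\Big).
\end{equation}

We use $\omega(B/b_i)\le B/b_i$ except where stated. By the second bound in \eqref{eq:basic}, the pairs with $b_1b_2>N^2$ contribute $O(B^2N^{-0.2})$ to \eqref{eq:goal}. For the other non-generic pairs we use the first bound.
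\begin{itemize}
\item The pairs with some $b_i<N^{0.24}$ contribute $O(B^2N^{-0.005+\eps})$, because $\sum_{b<N^{0.24}}\omega(B/b)\ll(BN^{0.24})^{1/2}$.
\item If (i) holds and (ii) fails, then $N\mid b_2$, or $b_1$ lies in one of three classes modulo $N$ determined by $b_2$. These pairs contribute $O(B^2N^{-0.2})$.
\item If (iii) fails we get $O(B^2N^{-0.005+\eps})$, because the reciprocals of the squarefull numbers above $z$ sum to $O(z^{-1/2})$.
\end{itemize}
These bounds are acceptable since $\eta\le0.01$.

For generic $b$, we remove $\overline Fx$ by \eqref{eq:mean}. We insert the prime powers and remove the primes dividing $b_1b_2$ by \eqref{eq:weil}. This leaves
\[
\mathcal E_b(x)=P^{-1/2}\Big|\sum_{n\le x}\Lambda(n)K_b(n)\Big|+O(N^{-0.2}).
\]
A dyadic decomposition and Lemma \ref{lem:generic} complete the proof of \eqref{eq:goal}.
\end{proof}

\section{The main term and the poles}\label{sec:poles}

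It remains to compute $\mathcal M$.

\begin{prop}\label{prop:main}
Assume GRH. Then
\[
\mathcal M=-\int_1^\infty\hphi(y)\,dy+2\delta_{\rm pole}\Phi(1)\sum_{f\in\mathcal H_{k_1}(N)}w_f^2+O\Big(\frac1{\log N}\Big).
\]
\end{prop}

Theorem \ref{thm:main} follows from Propositions \ref{prop:explicit}, \ref{prop:primes} and \ref{prop:main}, together with \eqref{eq:Sp}. The contour integration below follows \cite[Sections 7 and 8]{Sh} and \cite[Section 7]{ILS}. The difference is that we identify the residue at $s=1$ for each pair $(\ell_1,\ell_2)$ separately, so the sums over $\ell_1,\ell_2$ never have to be completed.

\subsection{Removing the off-diagonal terms}
We have $\int\mathcal J\ll\ell_1\ell_2\sqrt PB^2/(b_1b_2)$. By \eqref{eq:mean}, the terms of $\mathcal M$ that satisfy (ii) contribute $O(Y^2B^3/N)$.

Suppose that (ii) fails and $\ell_1b_2\ne\ell_2b_1$. Then $N$ divides some $b_i$, or the larger $b_i$ is at least $N/(2Y)$ and lies in one of two classes modulo $N$ determined by the other. These terms contribute $O(Y^2B^3(N/Y)^{-3/2+\eps})$. Both errors are $O(N^{-0.2})$.

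In the remaining terms $\ell_1b_2=\ell_2b_1$. Write $m=(\ell_1,\ell_2)$ and $\ell_i=md_i$. Then $b_i=d_ir$ for some $r\ge1$.

\begin{lemma}\label{lem:euler}
Let $a_i=v_p(\ell_i)$. For $\Re s>1$,
\[
\sum_{r\ge1}\frac{\overline F}{d_1d_2rN}r^{-s}=\zeta(s)\mathcal A(s),\qquad \mathcal A(s)=\Big(1-\frac{1-N^{-s}}{N(N-1)}\Big)\prod_{p\ne N}\mathcal A_p(s),
\]
where
\[
\mathcal A_p(s)=\begin{cases}1-\dfrac{p^{-s}(1-p^{-s})}{p(p-1)}&a_1=a_2=0,\\[4pt](1-p^{-s})(1+p^{-1-s})&a_1=a_2\ge1,\\-(1-p^{-s})/p&|a_1-a_2|=1,\\0&|a_1-a_2|\ge2.\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\ell_1/c_1=\ell_2/c_2$. By twisted multiplicativity, $\overline F$ is therefore the product over $p$ of the means, over units $n$, of
\[
S(p^{2a_1},n;p^{j_1})S(p^{2a_2},n;p^{j_2}),\qquad j_i=v_p(d_irN).
\]
For $a\ge1$ and $p\nmid n$ we have $S(p^{2a},n;p^j)=\mu(p^j)$. This gives the last three cases. The mean of $S(1,n;p^j)^2$ is $p-\frac1{p-1}$ for $j=1$, by \eqref{eq:orth}. For $j\ge2$ it is $p^j$, by orthogonality and the vanishing of $S(1,n;p^j)$ for $p\mid n$. This gives the first case and the factor at $N$.
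\end{proof}

\subsection{Evaluating the integral}
For $0<\Re s<3$, the Weber-Schafheitlin formula \cite[Section 13.41]{Wa} gives
\[
\mathcal B(s):=\int_0^\infty J_{k_1-1}(y)J_{k_2-1}(y)\frac{dy}{y^s}=\frac{2^{-s}\Gamma(s)\Gamma(\frac{k_1+k_2-1-s}2)}{\Gamma(\frac{k_1-k_2+1+s}2)\Gamma(\frac{k_2-k_1+1+s}2)\Gamma(\frac{k_1+k_2-1+s}2)}.
\]
In particular $\mathcal B(1)=\delta_{\rm pole}/(2k_1-2)$, and $i^{k_1+k_2}\mathcal B(s)$ has residue $1/\pi$ at $s=0$. We substitute $y=4\pi m\sqrt x/(rN)$ and use Mellin inversion for $\hphi$. By Lemma \ref{lem:euler},
\[
\mathcal M=\sum_{\ell_1,\ell_2\le Y}\frac1{\ell_1\ell_2m}\cdot\frac1{2\pi i}\int_{(2)}\Phi(s)R^{-s/2}\Theta(s)\frac{ds}s+O(N^{-0.2}),
\]
where
\[
\Theta(s)=2\pi i^{k_1+k_2}\Big(\frac{4\pi m\sqrt R}N\Big)^s\zeta(s)\mathcal A(s)\,s\mathcal B(s).
\]
Here $\sqrt R/N$ is a constant, and $\Phi$ decays rapidly in vertical strips. We move the contour to $\Re s=1/\log R$. The pole of $\zeta$ contributes
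\begin{equation}\label{eq:residue}
\delta_{\rm pole}\frac{4\pi^2\Phi(1)}{(k_1-1)N}\sum_{\ell_1,\ell_2\le Y}\frac{\mathcal A(1)}{\ell_1\ell_2}.
\end{equation}

In the strip $|\Re s|\le1/10$, the function $\Theta$ is holomorphic and
\[
\Theta(s)\ll(1+|s|)^{O(1)}\frac{(\ell_1\ell_2)^{1/4}}{d_1d_2}.
\]
By Cauchy's estimate, $(\Theta(s)-\Theta(0))/s$ satisfies the same bound on the new line. On that line, $\Phi(s)\ll_C(1+|\Im s|\log R)^{-C}$ for every $C$. Since $\sum m^{-5/2}(d_1d_2)^{-7/4}$ converges, replacing $\Theta(s)$ by $\Theta(0)$ costs $O(1/\log R)$ in total.

Finally, $\Theta(0)=-\mathcal A(0)$ equals $-1$ if $\ell_1=\ell_2=1$, and it vanishes otherwise. So the new line contributes
\begin{equation}\label{eq:line}
-\frac1{2\pi i}\int_{(1/\log R)}\Phi(s)R^{-s/2}\frac{ds}s+O\Big(\frac1{\log R}\Big)=-\int_1^\infty\hphi(y)\,dy+O\Big(\frac1{\log R}\Big).
\end{equation}

\subsection{Matching the poles}
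\begin{lemma}\label{lem:pole}
Assume GRH. For $\ell_1,\ell_2\le Y$,
\[
\frac{12}{(k-1)N}\sum_{f\in\mathcal H_k(N)}\frac{\lambda_f(\ell_1^2)\lambda_f(\ell_2^2)}{Z_f(1)^2}=\zeta(2)\mathcal A(1)+O(Y^2N^{-1/2+\eps}).
\]
\end{lemma}
\begin{proof}
Expand one factor $1/Z_f(1)$ by \eqref{eq:invZ}. By the Hecke relations, $\lambda_f(\ell_1^2)\lambda_f(\ell_2^2)\mu_f(n)$ is a sum of $O(N^\eps)$ terms $\pm\lambda_f(j)$ with $j\mid(\ell_1\ell_2n)^2$. For the pair $(1,j)$, the right side of \eqref{eq:pet} is $1_{j=1}+O(j^{1/2}N^{-3/2})$. Summed over $n<N$ with weight $1/n$, these errors total $O(Y^2N^{-1/2+\eps})$.

By \eqref{eq:muf}, a term with $j=1$ occurs only if $n$ is a cube times a divisor of $(\ell_1\ell_2)^2$. We may therefore extend the sum of these terms to all $n$, with error $O(N^{-2/3+\eps})$. The result is $\zeta(2)(1-N^{-2})$ times the product, over $p\ne N$, of the coefficient of $\lambda_f(1)$ in
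\[
\lambda_f(p^{2a_1})\lambda_f(p^{2a_2})\Big(1-p^{-3}-(p^{-1}-p^{-2})\lambda_f(p^2)\Big).
\]
In the four cases of Lemma \ref{lem:euler}, this coefficient is
\[
1-p^{-3},\qquad(1-p^{-1})(1+p^{-2}),\qquad-(1-p^{-1})/p,\qquad0.
\]
These are the values $\mathcal A_p(1)$, and the factor of $\mathcal A(1)$ at $N$ is $1-N^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We have $\Phi(1)\ll\sqrt P=BN$. By \eqref{eq:w} and Lemma \ref{lem:pole}, the residue \eqref{eq:residue} equals
\[
2\delta_{\rm pole}\Phi(1)\sum_fw_f^2+O(BY^2N^{-1/2+\eps}).
\]
The error is $O(N^{-0.2})$. Adding \eqref{eq:line} proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
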